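\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ex}{\operatorname{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\newcommand{\step}[2]{\medskip\noindent{\it Step #1}\/: {\it #2}\/}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Hardian Envelopes and Second-Order Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that each solution of an equation $y''=F(y,y')$, with $F$ a polynomial over a maximal Hardy field, either lies in that field or oscillates around a solution lying in it. Hence such an equation over $\R(x)$ is solvable on a half-line iff it is solvable in the field $\T$ of transseries. We prove a similar transfer principle for rotation invariant elliptic inequalities. The main tool is that every continuous germ is touched from above, infinitely often, by a germ in a Hardy field.
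\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Aschenbrenner, van den Dries, and van der Hoeven proved that maximal Hardy fields are elementarily equivalent to the ordered differential field $\T$ of transseries~\cite{ADH4} and have no countable gaps~\cite{ADHfgh}. In~\cite{AD} the second result is extended to maximal analytic Hardy fields, and $\T$ is embedded into each of these. Thus $\T$ tells us which algebraic differential equations have a solution \emph{in a Hardy field}. It does not tell us about their other solutions.

For equations $y'=F(y)$ with $F$ a polynomial there are no other solutions: each solution on a half-line lies in every maximal Hardy field containing the coefficients of $F$. This goes back to Hardy~\cite{Hardy}; see also~\cite{Ros}. In order two, solutions can oscillate. Our main result, proved in Section~\ref{sec:ode}, is that they can only do so around a solution in the Hardy field:

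\begin{theoremintro}\label{thmA}
Let $M$ be a maximal Hardy field or a maximal analytic Hardy field, let $F\in M[Y,Z]$, and let $y\in\Cc^2$ satisfy $y''=F(y,y')$. Then either $y\in M$, or there is a solution $z\in M$ of the same equation such that $y-z$ changes sign at arbitrarily large arguments.
\end{theoremintro}

\noindent
Nothing is assumed here about the growth of $y$ or about the shape of $F$. Special nonlinear equations of order two have been studied since Fowler~\cite{Fowler}. Linear ones over Hardy fields are treated by Boshernitzan~\cite{B87} and in~\cite{ADHlin}. For nonlinear equations the closest earlier work known to us is \cite{ADH4}, which constructs solutions in Hardy fields, and~\cite{LMS}, which gives an alternative between interlacement and generating a Hardy field for suitable pairs of solutions of planar systems.

Theorem~\ref{thmA} has to produce $z$ from $y$. So it turns statements about $\T$ into statements about \emph{all} solutions:

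\begin{theoremintro}\label{thmB}
Let $F\in\R(x)[Y,Z]$. The equation $y''=F(y,y')$ has a solution on some half-line $(a,+\infty)$ iff it has a solution in $\T$. The same holds for positive solutions, for bounded solutions, and for solutions tending to $0$. For $F\in\Q(x)[Y,Z]$, each of these four existence problems is decidable.
\end{theoremintro}

\noindent
The method also applies to partial differential inequalities. Here is a special case of Theorem~\ref{thm:pde}, which allows fully nonlinear cooperative systems.

\begin{theoremintro}\label{thmC}
Let $n\ge2$ and let $F\colon\R^3\to\R$ be semialgebraic. The inequality $-\Delta u\ge F\big(|\xi|,u,|\nabla u|\big)$ has a positive $\Cc^2$-solution outside some ball in $\R^n$ iff there is a positive $c\in\T$ with $-c''-(n-1)c'/x\ge F\big(x,c,|c'|\big)$.
\end{theoremintro}

\noindent
There is a large literature on Liouville theorems for particular inequalities of this kind; see for example~\cite{ArS}. By Theorem~\ref{thmC}, in the semialgebraic setting each such question is a first-order question about $\T$.

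\medskip\noindent
These theorems come from one result about arbitrary continuous germs. Say that a germ $z$ \emph{touches $Y$ from above} if $z(t)\ge Y(t)$ for all large $t$, with equality for arbitrarily large $t$. Touching from below is defined likewise.

\begin{theoremintro}\label{thmD}
Let $H$ be a short Hardy field, for example one that is countably generated over $\R$. Then every continuous germ is touched from above by a germ in some Hardy field extension of $H$.
\end{theoremintro}

\noindent
Without the requirement of equality this is the theorem of Sj\"odin~\cite{S} and Boshernitzan~\cite{B86} on fast growing germs, in the form given in \cite{ADHfgh,AD}. Equality is what we need, since at a point of contact one can compare second derivatives. That idea is the basis of the theory of viscosity solutions~\cite{CIL}. If the test function lies in a Hardy field, then an inequality obtained at the points of contact holds at all large arguments.

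Sections~\ref{sec:towers}--\ref{sec:env} prove Theorem~\ref{thmD}. We analyze a cut by iterated logarithmic derivatives, and we glue approximations by slowly varying cutoffs. Both ideas are taken from~\cite{ADHfgh}; see also~\cite{ADH3}. What is added here is a way to steer the resulting germ back and forth inside the cut until it meets the given one. Section~\ref{sec:limits} shows that Theorems~\ref{thmA} and~\ref{thmB} fail in order three, and says what remains open in order two.

\subsection*{Notations and conventions}
We mostly follow \cite{AD}. Thus $\Cc$ is the ring of germs at $+\infty$ of continuous real functions, $\Cc^r$ consists of the germs of class $\Cc^r$, and $\Cc^{<\infty}=\bigcap_r\Cc^r$. The identity germ is $x$. A germ and a chosen representative have the same name. Inequalities between germs are meant to hold eventually; in particular $f<g$ means $f(t)<g(t)$ for all large $t$. We write $f\preceq g$ for $f=O(g)$, $f\prec g$ for $f=o(g)$, $f\asymp g$ for $f\preceq g\preceq f$, and $f^\dagger:=f'/f$.

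A \emph{Hardy field} is a differential subfield of $\Cc^{<\infty}$. For a Hardy field $H$, a germ is \emph{$H$-hardian} if it lies in a Hardy field extension of $H$. We put $H^>:=\{h\in H:h>0\}$, and $H^{>\R}$ is the set of $h\in H$ tending to $+\infty$. The following consequences of l'H\^opital's rule hold in any Hardy field and are used without mention:
\begin{itemize}
\item if $f,g\ne0$ and $f,g\not\asymp1$, then $f\preceq g$ iff $f'\preceq g'$;
\item if $0\ne f\prec g$, then $f^\dagger<g^\dagger$;
\item if $f\preceq1$ and $\ell>\R$, then $f'\prec\ell'$.
\end{itemize}

\section{Preliminaries}

\noindent
A \emph{closed Hardy field} is a Hardy field containing $\R$ that is a closed $H$-field in the sense of~\cite{AD}. It is in particular Liouville closed: real closed, and closed under integration and exponentiation. An ordered set is \emph{short} if each of its subsets has countable cofinality and countable coinitiality. Here are the results that we quote.

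\begin{enumerate}
\item[(H1)] Maximal Hardy fields and maximal analytic Hardy fields are closed \cite[Corollary~11.20]{ADH4}. A closed Hardy field has no proper differentially algebraic Hardy field extension [ADH, 16.0.3].
\item[(H2)] A Liouville closed Hardy field $H\supseteq\R$ is closed iff each differential polynomial over $H$ that takes opposite signs at two elements of $H$ has a zero in $H$ between them~\cite{ADHivp}.
\item[(H3)] If $A<B$ are countable subsets of a Hardy field $H$, then $A<f<B$ for some $H$-hardian $f$; see \cite{ADHfgh} and \cite[Theorem~A]{AD}.
\item[(H4)] A Hardy field extension of a short Hardy field is short if it has countable transcendence degree \cite[5.18, 5.19]{AD}, and also if it is differentially algebraic~\cite{ADshort}.
\item[(H5)] If $H$ is a short closed Hardy field and $\varphi\in\Cc$, then some $H$-hardian germ is $>\varphi$; see \cite[Corollary~2.5]{AD}, and note that $H$ is bounded.
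\item[(H6)] Let $H$ be a closed Hardy field, and let the $H$-hardian germ $f$ be a pseudolimit of a pc-sequence in $H$ that has no pseudolimit in $H$. Let $y\in\Cc^{<\infty}$. Suppose that for all $h\in H$ and $\fm\in H^\times$ with $f-h\preceq\fm$, all $\ell\in H^{>\R}$, and all $r$, we have $\delta^r\big((y-h)/\fm\big)\preceq1$, where $\delta g:=g'/\ell'$. Then $y$ is $H$-hardian. This is a case of \cite[Lemma~3.2]{AD}, since such a pc-sequence is of differentially transcendental type over $H$.
\end{enumerate}

\begin{lemma}\label{lem:short}
Each short Hardy field $K$ has a short closed Hardy field extension, which can be taken inside any given closed Hardy field containing $K$. If $H$ is short and $z$ is $H$-hardian, then $H\langle z\rangle$ is short. The union of an increasing sequence of short closed Hardy fields is short and closed.
\end{lemma}
\begin{proof}
Let $M\supseteq K$ be closed; by (H1) there is such an $M$. The elements of $M$ that are differentially algebraic over $K$ form a Liouville closed Hardy field containing $\R$. It is closed by (H2) and short by (H4). The second claim follows from (H4), and the third from (H2) and the definition of ``short''.
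\end{proof}

\section{The Tower of a Cut}\label{sec:towers}

\noindent
{\it In this section and the next, $H$ is a short closed Hardy field, and $f$, $m$, $\tilde m$ lie in a Liouville closed Hardy field extension of $H$.}\/

Call $f$ \emph{interior} if $f\notin H$, the sets $H^{<f}$ and $H^{>f}$ are nonempty, the first has no largest element, and the second has no least element. An \emph{interval around $f$} is a set $\{c\in H:\alpha\le c\le\beta\}$ with $\alpha,\beta\in H$ and $\alpha<f<\beta$. Call $m$ \emph{new} if $m>0$ and $m\not\asymp g$ for all $g\in H$. Call an interior $f$ \emph{immediate} if $|f-h|$ is not new for any $h\in H$.

Suppose $f$ is interior and not immediate. Then $f=h+\varepsilon m$ with $h\in H$, $\varepsilon=\pm1$, and $m$ new. Put
$$D:=\big\{c\in H:\varepsilon(c-h)>0\big\},\qquad \Phi(c):=\varepsilon\,(c-h)^\dagger .$$

\begin{lemma}\label{lem:Phi}
The map $\Phi\colon D\to H$ is surjective. For $c\in D$ we have $c<f$ iff $\Phi(c)<\Phi(f)$. Moreover, $\Phi(f)$ is interior.
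\end{lemma}
\begin{proof}
Surjectivity holds because $H$ is Liouville closed. Let $c=h+\varepsilon g$ with $g\in H^>$. As $m$ is new, either $g\prec m$ and $g^\dagger<m^\dagger$, or $g\succ m$ and $g^\dagger>m^\dagger$. This gives the second claim, and also $\Phi(f)\notin H$. Since $f$ is interior, $D$ has elements on both sides of $f$. Replacing $g$ by $g\exp(\pm\ex^{-x})$ moves $\Phi(c)$ in either direction and keeps $c$ on the same side of $f$. Thus $\Phi(f)$ is interior.
\end{proof}

\noindent
Starting from an interior $f_0:=f$ we repeat this step. As long as $f_k$ is not immediate we write
$$f_k=h_k+\varepsilon_km_k\quad(h_k\in H,\ \varepsilon_k=\pm1,\ m_k\text{ new}),\qquad f_{k+1}:=\Phi_k(f_k)=\varepsilon_km_k^\dagger,$$
where $D_k$, $\Phi_k$ are formed from $h_k$, $\varepsilon_k$. This is a \emph{tower} for $f$. Either it ends with an immediate $f_{k_0}$, or it is infinite. Whenever $m_{k+1}$ is defined we have
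\begin{equation}\label{eq:dagger}
m_k^\dagger=a_k+\sigma_km_{k+1},\qquad a_k:=\varepsilon_kh_{k+1},\quad \sigma_k:=\varepsilon_k\varepsilon_{k+1}.
\end{equation}
Then $m_{k+1}$ is not integrable at $+\infty$. Indeed, for $g\in H^>$ with $g^\dagger=a_k$, the germ $\sigma_k\log(m_k/g)$ is an unbounded antiderivative of $m_{k+1}$. Also, each $m_k$ is bounded by an element of $H$, since $f_k$ is interior.

\subsection*{Consecutive terms of a tower}
Let $m$ be new, not integrable, and bounded by an element of $H$. Put
$$I(m):=\{B\in H^{>\R}:B'\prec m\},\qquad O(m):=\{A\in H^{>\R}:A'\succ m\}.$$
These sets partition $H^{>\R}$, and $O(m)\ne\emptyset$. For $A\in O(m)$ the germ $A'/A^2$ is integrable, so
\begin{equation}\label{eq:A}
A'/A^2\ \prec\ m\ \prec\ A'.
\end{equation}
Call $m$ \emph{atomic} if $I(m)\neq\emptyset$ and $\log A\in O(m)$ for all $A\in O(m)$.

\begin{lemma}\label{lem:atomic}
Let $m$ be as above.
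\begin{enumerate}
\item[(i)] Suppose $m$ is atomic, $\tau\in I(m)$, and $\phi:=\tau'$. Then $\tilde m:=m^\dagger-\phi^\dagger$ is new and atomic, with $I(\tilde m)=I(m)$.
\item[(ii)] Suppose $m^\dagger=a\pm\tilde m$ with $a\in H$ and $\tilde m$ new. Then $I(m)\ne\emptyset$, and either $m$ is atomic or $\tilde m\prec g\prec m$ for some $g\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), put $W:=\log(m/\phi)$, so $W'=\tilde m$. Let $B\in I(m)$ with $B\succeq\tau$. Then $\ex^B\in I(m)$, so $m/\phi\succ\ex^BB'/\phi\succeq\ex^B$, and thus $W>B$. As $I(m)$ is closed under multiplication by positive reals, we get $W\succ B$ for all $B\in I(m)$. For $A\in O(m)$ we have $m/\phi\prec A'/\phi\prec A^2$, so $W\prec A$. Hence $B'\prec\tilde m\prec A'$ for all such $A$, $B$. Each element of $H^>$ is integrable or is the derivative of an element of $H^{>\R}$, so (i) follows.

For (ii), take $g\in H^>$ with $g^\dagger=a$, and put $W:=\log(m/g)$. Then $W\succ1$ and $W'=\pm\tilde m$, so $|W|$ is new. Let $A\in O(m)$. By \eqref{eq:A},
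\begin{equation}\label{eq:W}
W-\log(A'/g)\ \preceq\ \log A .
\end{equation}
Now $W\succ\log A$ would give $W\asymp\log(A'/g)\in H$. Hence $W\prec\log A$, and so $\tilde m\prec(\log A)'$. If $\log A\in I(m)$ for some $A\in O(m)$, then we are done.

Otherwise it remains to show $I(m)\ne\emptyset$. Suppose $I(m)=\emptyset$. Then \eqref{eq:W} and $W\prec\log A$ give $\log(A'/g)\preceq\log A$ for all $A\in H^{>\R}$. Take $B\in H^{>\R}$ with $g=B'$ or $g=B'/B^2$. For $A:=\log B$ we get $\log(A'/g)=\pm A$, a contradiction.
\end{proof}

\noindent
We use (i) to normalize our towers. Suppose some $m_k$ with $k\ge1$ is atomic, and let $k_1$ be the least such $k$. Fix $\tau\in I(m_{k_1})$, put $\phi:=\tau'$, and choose $h_{k+1}:=\varepsilon_k\phi^\dagger$ for all $k\ge k_1$. The tower is then infinite, and
\begin{equation}\label{eq:atomic}
m_k^\dagger=\phi^\dagger+m_{k+1},\qquad m_k\succ\phi\qquad(k\ge k_1).
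\end{equation}
We call this the \emph{atomic case}. If the tower is infinite and there is no such $k$, put $k_1:=\infty$.

\begin{cor}\label{cor:tower}
Suppose the tower is infinite.
\begin{enumerate}
\item[(i)] If $1\le k<k_1$, then $m_{k+1}\prec g\prec m_k$ for some $g\in H$.
\item[(ii)] For each $k$ and each interval $J$ around $f_k$ there is an interval $J'$ around $f_{k+1}$ with $\Phi_k^{-1}(J')\subseteq J$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is Lemma~\ref{lem:atomic}(ii). That lemma also gives $B\in I(m_{k+1})$. For $g\in H^>$ we have $(m_k/g)^\dagger\succeq m_{k+1}\succ B'$, by \eqref{eq:dagger} and since $m_{k+1}$ is new. Hence $\log(m_k/g)\succ B$. Take $\alpha<m_k<\beta$ in $H^>$ such that $h_k+\varepsilon_kg\in J$ whenever $g\in H$ and $\alpha\le g\le\beta$. Then
$$\alpha_1:=\alpha\ex^B\ \prec\ m_k\ \prec\ \beta_1:=\beta\ex^{-B}.$$
If $g\in H^>$ and $\alpha_1^\dagger\le g^\dagger\le\beta_1^\dagger$, then $\alpha_1\preceq g\preceq\beta_1$, so $\alpha<g<\beta$. Thus the interval $J'$ with endpoints $\varepsilon_k\alpha_1^\dagger$, $\varepsilon_k\beta_1^\dagger$ is as required.
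\end{proof}

\section{Two Criteria for Being Hardian}

\noindent
We need one criterion for each kind of tower.

\subsection*{Infinite towers}
Suppose $f$ has an infinite tower, normalized as above.

\begin{lemma}\label{lem:infinite}
Let $y_0,y_1,\ldots\in\Cc^1$, and put $u_k:=\varepsilon_k(y_k-h_k)$. Assume that for all $k$:
\begin{enumerate}
\item[(i)] $u_k>0$ and $y_{k+1}=\varepsilon_ku_k^\dagger$;
\item[(ii)] $\alpha<y_k<\beta$ whenever $\alpha,\beta\in H$ and $\alpha<f_k<\beta$;
\item[(iii)] $u_{k+1}\prec u_k$ if $k\ge k_1$.
\end{enumerate}
Then $y_0$ is $H$-hardian.
\end{lemma}
\begin{proof}
Let $g\in H^>$. By (ii), $u_k/g$ tends to $0$ if $g\succ m_k$, and to $+\infty$ if $g\prec m_k$. Hence (iii) and Corollary~\ref{cor:tower}(i) give $u_{k+1}\prec u_k$ for all $k\ge1$. By (i) we have $u_k^\dagger=a_k+\sigma_ku_{k+1}$. Take $g_k\in H^>$ with $g_k^\dagger=a_k$, and put $Z_k:=\sigma_k\log(u_k/g_k)$. Then $Z_k'=u_{k+1}>0$ and $Z_k$ is unbounded, so $Z_k\to+\infty$. By l'H\^opital's rule we have $Z_{k+1}\prec Z_k$, and for each $h\in H$ either $h\prec Z_k$ or $h\succ Z_k$.

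Let $g\in H^>$, and let $i_0,\dots,i_n\in\Z$ be not all zero. The logarithm of $gu_0^{i_0}\cdots u_n^{i_n}$ has the form $h+\sum_k\sigma_ki_kZ_k$ with $h\in H$, so it tends to $+\infty$ or to $-\infty$. Therefore, evaluating a nonzero polynomial over $H$ at $u_0,u_1,\dots$ gives a germ asymptotic to one of its terms, and hence a unit of $\Cc$. The ring $H[u_0,u_1,\dots]$ is closed under differentiation. So its fraction field is a Hardy field, and it contains $y_0$.
\end{proof}

\subsection*{Immediate elements}
Since $H$ is short, we can fix a coinitial sequence $(\ell_n)$ in $H^{>\R}$ with $\ell_{n+1}\prec\ell_n$ for all $n$. Fix also an increasing $\Cc^\infty$-function $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,+\infty)$. An \emph{$n$-cutoff} is a function $\eta=\omega\circ\ell_n$, where $\omega\colon\R\to[0,1]$ is $\Cc^\infty$ and $\sup|\omega^{(r)}|\le2\sup|\chi^{(r)}|$ for all $r$.

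Suppose $f$ is immediate. For each $h\in H$ there is a $g\in H$ with $f-h\asymp g$, and then $f-(h+\lambda g)\prec f-h$ for some $\lambda\in\R$. By shortness we obtain $c_n\in H$ and $d_n\in H^>$ with $f-c_n\asymp d_n\succ d_{n+1}$, such that for each $h\in H$ we have $d_n\prec f-h$ for some $n$. Put
$$p_n:=c_{n+1}-d_n,\qquad q_n:=c_{n+1}+d_n.$$
Then $p_n<p_{n+1}<f<q_{n+1}<q_n$, and $(p_n)$ is a pc-sequence with pseudolimit $f$ and without a pseudolimit in $H$.

\begin{lemma}\label{lem:patch}
There are real numbers $T(n,g,\tilde g)$, for $n\in\N$ and $g,\tilde g\in H$ with $p_n\le g,\tilde g\le q_n$, with the following property. Let $y\in\Cc^{<\infty}$. Suppose some half-line is covered by a sequence of bounded intervals, and that on the $\nu$-th interval
$$y=(1-\eta)g+\eta\tilde g,$$
where $\eta$ is an $n$-cutoff, the interval lies in $\big[T(n,g,\tilde g),+\infty\big)$, and $n$, $g$, $\tilde g$, $\eta$ depend on $\nu$, with $n\to\infty$ as $\nu\to\infty$. Then $y$ is $H$-hardian.
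\end{lemma}
\begin{proof}
Let $\delta_j$ be the derivation $u\mapsto u'/\ell_j'$. It sends bounded elements of $H$ to elements $\prec1$. Fix $n$, $g$, $\tilde g$, and let $i,j<n$. The elements $(g-p_{i+1})/d_i$ and $(\tilde g-p_{i+1})/d_i$ of $H$ are $\prec1$, and so is $\delta_j\ell_n$. Hence all their $\delta_j$-derivatives tend to $0$. By the chain rule and the product rule we can thus choose $T=T(n,g,\tilde g)$ such that for every $n$-cutoff $\eta$,
$$\left|\delta_j^r\left(\frac{(1-\eta)g+\eta\tilde g-p_{i+1}}{d_i}\right)\right|\ \le\ 1\quad\text{on $[T,+\infty)$, for all $i,j,r<n$.}$$
Let $y$ be as in the lemma. Then $v_i:=(y-p_{i+1})/d_i$ satisfies $\delta_j^rv_i\preceq1$ for all $i$, $j$, $r$.

We check the hypothesis of (H6). Let $h$, $\fm$, $\ell$, $\delta$ be as there, and take $j$ with $\ell_j\prec\ell$. Then $\delta=(\ell_j'/\ell')\,\delta_j$, and all $\delta$-derivatives of $\ell_j'/\ell'\prec1$ are bounded. So $\delta^rv_i\preceq1$ for all $i$, $r$. Take $i$ with $d_i\prec f-h$. Then
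$$\frac{y-h}{\fm}\ =\ \frac{p_{i+1}-h}{\fm}+\frac{d_i}{\fm}\,v_i ,$$
and the two fractions on the right are bounded elements of $H$. Hence all $\delta$-derivatives of the left side are bounded.
\end{proof}

\section{Proof of Theorem D}\label{sec:env}

\noindent
Let $H$ be a short Hardy field and $Y\in\Cc$. By Lemma~\ref{lem:short} we may assume that $H$ is closed. We may also replace $H$ by any short closed Hardy field extension, and assume that no element of such an extension touches $Y$ from above. Put
$$U:=\{h\in H:Y\le h\},\qquad L:=H\setminus U.$$
Then $L<U$. We have $Y<h$ for $h\in U$, and for $h\in L$ we have $Y(t)>h(t)$ at arbitrarily large $t$.

\subsection*{Reduction to an interior cut}
By (H5) we arrange that $|Y|<h$ for some $h\in H$, so $L,U\ne\emptyset$. Suppose $U$ has a least element $h$. Then (H5) gives an $H$-hardian $z>1/(h-Y)$, and so $Y<h-1/z<h$. Suppose $L$ has a largest element $h$. Take $t_j\to+\infty$ with $Y(t_j)>h(t_j)$. Then (H5) gives an $H$-hardian $z>0$ with $h(t_j)+1/z(t_j)<Y(t_j)$ for all large $j$. In either case $h$ ceases to be extremal in a suitable short closed extension of $H$. We repeat this $\omega$ times and take the union. By Lemma~\ref{lem:short} this arranges that $U$ has no least element and $L$ has no largest element.

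By (H3) and shortness there is an $H$-hardian $f$ with $L<f<U$, and this $f$ is interior. Fix a normalized tower for $f$. Fix also $(\ell_n)$ as in the previous section, with $\ell_0\preceq\tau$ in the atomic case.

\subsection*{Steering}
Let $f_k$ be a term of the tower. The \emph{entries} of a function $y$, up to depth $k$, are $y_0:=y$ and $y_{j+1}:=\varepsilon_j(y_j-h_j)^\dagger$ for $j<k$, provided $\varepsilon_j(y_j-h_j)>0$ and the derivatives exist. Suppose they are defined on $[T,+\infty)$, and let $w$ be continuous there. To \emph{steer $y$ by $w$ from $T$ on} is to keep $y$ unchanged up to $T$, and on $[T,+\infty)$ to replace it by $\tilde y_0$, where
$$\tilde y_k:=w,\qquad \tilde y_j(t):=h_j(t)+\big(y_j(T)-h_j(T)\big)\exp\Big(\varepsilon_j\int_T^t\tilde y_{j+1}\Big)\quad(j<k).$$
This operation has two properties that we shall use.
\begin{enumerate}
\item[(S1)] Each $\tilde y_j$ is increasing as a function of $w$, and depends continuously on $w$ for locally uniform convergence.
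\item[(S2)] If the germ of $w$ lies in $H$, then so do the germs of all $\tilde y_j$. The germ of $\tilde y_0$ then lies in $U$ if $w>f_k$, and in $L$ if $w<f_k$.
\end{enumerate}
Here (S1) holds because $y_j(T)-h_j(T)$ has the sign $\varepsilon_j$, and (S2) follows from Lemma~\ref{lem:Phi}.

\subsection*{The data for stage $n$}
We specify a depth $\kappa(n)$ and an interval $K_n$ around $f_{\kappa(n)}$. For $g,\tilde g\in K_n$ and an $n$-cutoff $\eta$ we also specify a function $\langle g,\tilde g\rangle_\eta$.

If the tower ends with $f_{k_0}$, put $\kappa(n):=k_0$. Let $K_n$ have the endpoints $p_n$, $q_n$ attached to $f_{k_0}$ before Lemma~\ref{lem:patch}, and put $\langle g,\tilde g\rangle_\eta:=(1-\eta)g+\eta\tilde g$.

If the tower is infinite, put $\kappa(n):=n$. By shortness, choose for each $j$ a decreasing sequence $(J_{j,n})_{n\ge j}$ of intervals around $f_j$ with empty intersection in $H$. By Corollary~\ref{cor:tower}(ii) we can choose $K_n\subseteq D_n$ so small that the following holds:
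\begin{equation}\label{eq:K}
\text{if $c\in H$ has entries $c_0,\dots,c_n$ and $c_n\in K_n$, then $c_j\in J_{j,n}$ for all $j\le n$.}
\end{equation}
If $n\ge k_1$, we also arrange $g-h_n\succ\phi$ for all $g\in K_n$, as \eqref{eq:atomic} permits. Define $w=\langle g,\tilde g\rangle_\eta$ by
$$\frac1{w-h_n}\ =\ \frac{1-\eta}{g-h_n}+\frac{\eta}{\tilde g-h_n}.$$
In both cases $\langle g,\tilde g\rangle_\eta$ moves monotonically from $g$ to $\tilde g$ as $\eta$ goes from $0$ to $1$.

\subsection*{The construction}
We construct real numbers $T_0<T_1<\cdots$ tending to $+\infty$, and functions $y^{[n]}\ge Y$ on $[T_0,+\infty)$, such that:
\begin{itemize}
\item the germ of $y^{[n]}$ lies in $U$, and its entry of depth $\kappa(n)$ lies in $K_n$;
\item $y^{[n+1]}=y^{[n]}$ on $[T_0,T_n]$;
\item $y^{[n+1]}(t)=Y(t)$ for some $t\in[T_n,T_{n+1}]$.
\end{itemize}
For a finite tower we also require that the germ of the entry of $y^{[n]}$ of depth $k_0$ is $q_n$. Lemma~\ref{lem:Phi} provides a suitable germ for $y^{[0]}$, and the time $T_0$ is fixed in stage~$0$.

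Suppose $y^{[n]}$ is given. Let $k:=\kappa(n)$, and let $b\in U$ be the germ of $y^{[n]}$, with entries $b_0,\dots,b_k$. Choose $d,e\in K_n$ with $e<f_k<d\le b_k$. For a finite tower take $d:=q_{n+1}$. For an infinite tower take $d$ such that $\Phi_n(d)\in K_{n+1}$; this is possible by Lemma~\ref{lem:Phi} and Corollary~\ref{cor:tower}(ii).

Take $T$ so large that the entries of $y^{[n]}$ up to depth $k$ are defined on $[T,+\infty)$, represent $b_0,\dots,b_k$, and satisfy $e<d\le b_k$ there. Steering $y^{[n]}$ from $T$ on by $d$ and by $e$ gives functions $b^*$ and $a^*$, with germs in $U$ and $L$, respectively. They serve only for comparison. Now take $T_n>T$ with $T_n\ge n$, beyond $T_{n-1}$ and the previous point of contact if $n>0$, such that:
\begin{enumerate}
\item[(a)] on $[T_n,+\infty)$ we have $b^*>Y$, and the finitely many elements of $H$ used in this stage are of class $\Cc^{n+1}$;
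\item[(b)] for a finite tower, $T_n\ge T(n,b_k,d)$ and $T_n\ge T(n,d,e)$;
\item[(c)] for an infinite tower and $j\le n$, the entries $a_j^*$ and $b_j$ lie between the endpoints of $J_{j,n}$ on $[T_n,+\infty)$;
\item[(d)] if $n\ge k_1$, the two estimates in the last paragraph of this section hold.
\end{enumerate}
Condition (c) can be met by \eqref{eq:K}. For real $s$ put $\chi_s:=\chi\circ(\ell_n-s)$.

\step{1}{Moving closer to the cut.} Steer $y^{[n]}$ from $T_n$ on by $\langle b_k,d\rangle_{\chi_s}$, where $s>\ell_n(T_n)$, and call the result $\tilde y$. By (S1) and (a) we have $\tilde y\ge b^*>Y$ on $[T_n,+\infty)$. From some time $S$ on, the entry of $\tilde y$ of depth $k$ equals $d$.

\step{2}{Making contact.} Take a new $s>\ell_n(S)$. By (S2), steering $\tilde y$ from $S$ on by $\langle d,e\rangle_{\chi_s}$ gives a function with germ in $L$. So this function is $<Y$ at some time $t^*$ with $\ell_n(t^*)>s+1$. Take $s^*>\ell_n(t^*)$. For $\theta\in[0,1]$, let $y^\theta$ result from steering $\tilde y$ from $S$ on by
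$$\langle d,e\rangle_\eta,\qquad \eta:=\theta\,(\chi_s-\chi_{s^*}).$$
Then $y^0=\tilde y$ and $y^1(t^*)<Y(t^*)$. The germ of $y^1$ lies in $U$ by (S2), so $y^1>Y$ on $[S^*,+\infty)$ for some $S^*>t^*$. By (S1) we have $y^\theta\ge y^1>Y$ on that half-line, for all $\theta$. The continuous function
$$\theta\ \longmapsto\ \max_{[S,S^*]}\,(Y-y^\theta)$$
is negative at $0$ and positive at $1$. Let $\theta$ be a zero of it, and put $y^{[n+1]}:=y^\theta$. This function has the required properties.

\medskip\noindent
Let $y$ be the function that agrees with $y^{[n+1]}$ on $[T_0,T_{n+1}]$ for each $n$. Then $y$ touches $Y$ from above. It remains to show that $y$ is $H$-hardian.

\subsection*{Verification for a finite tower}
By (a) and (b), the entry $y_{k_0}$ satisfies the hypothesis of Lemma~\ref{lem:patch} for $f_{k_0}$. So it lies in a Liouville closed Hardy field extension of $H$. That field then also contains $y_{k_0-1},\dots,y_0=y$.

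\subsection*{Verification for an infinite tower}
The entries $y_0,\dots,y_n$ are defined on $[T_n,+\infty)$, so condition (i) of Lemma~\ref{lem:infinite} holds. On $[T_n,T_{n+1}]$ we have $e\le y_n\le b_n$, with $b$, $d$, $e$, $a^*$ as in stage $n$. Hence $a_j^*\le y_j\le b_j$ there for $j\le n$, by (S1). By (c), this gives condition (ii) of that lemma.

Condition (iii) concerns only the atomic case. Let $n\ge k_1$. On $[T_n,T_{n+1}]$ put
$$u_j:=\varepsilon_j(y_j-h_j),\qquad \rho_j:=-(\phi/u_j)'/\phi\qquad(k_1\le j\le n).$$
For $k_1\le j<n$ we have $u_j^\dagger=\phi^\dagger+u_{j+1}$, and therefore
\begin{equation}\label{eq:rho}
\rho_j=u_{j+1}/u_j>0,\qquad \rho_j^\dagger=u_{j+1}(\rho_{j+1}-1).
\end{equation}
Suppose we know that $|\rho_n|\le1/2$ on $[T_n,T_{n+1}]$, and that $\rho_j(T_n)\le1/2$ for $k_1\le j<n$. By downward induction on $j$, \eqref{eq:rho} shows that $\rho_j$ is decreasing and $\le1/2$ on $[T_n,T_{n+1}]$. Thus for fixed $j\ge k_1$ we have $\rho_j^\dagger\le-u_{j+1}/2\le-\phi/2$ eventually. As $\phi$ is not integrable, $\rho_j\to0$, which is (iii). Hence $y$ is $H$-hardian by Lemma~\ref{lem:infinite}.

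The two estimates just assumed are those required in (d), and they do hold once $T_n$ is large. For the first, we have $\phi/u_n=(1-\eta)v+\eta\tilde v$, where $\eta$ is an $n$-cutoff and $v$, $\tilde v$ are among the three elements $\phi/|g-h_n|\prec1$ of $H$ with $g\in\{b_n,d,e\}$. Now $v',\tilde v'\prec\phi$, and $\eta'\preceq\ell_n'\preceq\phi$ uniformly in $\eta$. So $|\rho_n|\le1/2$ beyond a time that does not depend on $\eta$. For the second, put $v_j:=\phi/|b_j-h_j|\in H$. Then $v_n\prec1$, and $v_j^\dagger=-\phi/v_{j+1}$ for $k_1\le j<n$. By downward induction $v_j\prec1$, so $v_j'\prec\phi$. Since $\rho_j(T_n)=-(v_j'/\phi)(T_n)$, the second estimate follows. This completes the proof of Theorem~\ref{thmD}. \qed

\section{Equations of Order Two}\label{sec:ode}

\noindent
{\it In this section $M$ is a closed Hardy field.}\/ By (H1) this includes the fields in Theorem~\ref{thmA}. It also includes the image of any embedding of $\T$ into a Hardy field that is the identity on $\R$.

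\begin{theorem}\label{thm:ode}
Let $A,B\in M[Y,Z]$, and let $y\in\Cc^2$ satisfy
\begin{equation}\label{eq:ode}
B(y,y')\,y''\ =\ A(y,y'),
\end{equation}
with $B(y,y')$ eventually nonzero. Then \eqref{eq:ode} has a solution $z\in M$ such that $y-z$ has arbitrarily large zeros. Given $\alpha,\beta\in M$, we can choose $z$ such that $y>\alpha$ implies $z>\alpha$, and $y<\beta$ implies $z<\beta$.
\end{theorem}
\begin{proof}
Changing the signs of $A$ and $B$ if necessary, we arrange $B(y,y')>0$. Put $P(Y):=B(Y,Y')Y''-A(Y,Y')$, a nonzero differential polynomial. By (H4) and Lemma~\ref{lem:short} there is a short closed $H\subseteq M$ containing $\alpha$, $\beta$, and the coefficients of $P$. Theorem~\ref{thmD} gives an $H$-hardian $c_+$ touching $y$ from above. Applied to $H\langle c_+\rangle$ and $-y$, it gives an $H\langle c_+\rangle$-hardian $c_-$ touching $y$ from below. Let $H_1$ be a closed Hardy field extension of $H\langle c_+,c_-\rangle$.

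At each sufficiently large point of contact, $c_+-y$ has a local minimum with value $0$. So at that point $c_+=y$, $c_+'=y'$, and $c_+''\ge y''$, whence
$$P(c_+)\ =\ B(y,y')\,(c_+''-y'')\ \ge\ 0 .$$
Since $P(c_+)\in H_1$, it follows that $P(c_+)\ge0$ eventually. Likewise $P(c_-)\le0$. By (H2) there is a $z\in H_1$ with $c_-\le z\le c_+$ and $P(z)=0$. Then $z$ is differentially algebraic over $H$, so $z\in H\subseteq M$ by (H1).

We have $y\ge z$ at the large points of contact with $c_+$, and $y\le z$ at the large points of contact with $c_-$. So $y-z$ has arbitrarily large zeros. If $y>\alpha$, then $c_-(t)>\alpha(t)$ for arbitrarily large $t$, so $z\ge c_->\alpha$. The claim about $\beta$ follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Theorem~\ref{thm:ode} with $A=F$ and $B=1$. If $y-z$ has a double zero at a sufficiently large argument, then $y=z$ by uniqueness for initial value problems. Otherwise $y-z$ changes sign at all its large zeros.
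\end{proof}

\noindent
The next corollary extends the first-order theorem recalled in the introduction to all equations of order two that obey a maximum principle.

\begin{cor}\label{cor:max}
Let $H$ be a real closed Hardy field, and let $F\in H[Y,Z]$ be such that $\partial F/\partial Y\ge0$ on $H^2$. Then each $y\in\Cc^2$ with $y''=F(y,y')$ lies in every closed Hardy field extension of $H$.
\end{cor}
\begin{proof}
Let $M\supseteq H$ be closed, and take $z$ as in Theorem~\ref{thm:ode}. By quantifier elimination for real closed fields, for all large $t$ the function $F(t;\cdot\,,\cdot)$ on $\R^2$ is increasing in its first argument. So $w:=y-z$ satisfies $w''=aw+bw'$ with $a$, $b$ continuous and $a\ge0$. Then $\ex^{-\int b}ww'$ has derivative $\ex^{-\int b}\big(aw^2+(w')^2\big)\ge0$. Hence $w$ is constant between any two of its large zeros, and thus $w=0$.
\end{proof}

\noindent
For example, if $a,b,g,h$ lie in a Hardy field $H$ and $a,b\ge0$, then all solutions in $\Cc^2$ of $y''=ay^3+by+g(y')^2+h$ lie in every maximal Hardy field containing $H$.

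We also obtain a general oscillation criterion. For special equations such criteria are classical; see for instance~\cite{Atk}.

\begin{cor}
Let $F\in M[Y,Z]$ with $F(0,0)=0$. Then all solutions in $\Cc^2$ of $y''=F(y,y')$ have arbitrarily large zeros iff $0$ is the only solution in $M$.
\end{cor}
\begin{proof}
A nonzero element of $M$ has no large zeros. Conversely, if a solution $y$ is eventually positive or eventually negative, then Theorem~\ref{thm:ode} with $\alpha=\beta=0$ gives a nonzero solution in $M$.
\end{proof}

\section{Transfer to Transseries}

\noindent
We quote two more facts. Here $\T$ is viewed as an ordered valued differential field.
\begin{enumerate}
\item[(T1)] The theory of $\T$ is model complete and decidable, and its models include all closed Hardy fields. Each subset of $\R^m$ that is definable in $\T$ is semialgebraic [ADH, Chapter~16].
\item[(T2)] If $M$ is a maximal Hardy field or a maximal analytic Hardy field, then there is an embedding $\T\to M$ over $\R(x)$ \cite[Corollary~7.10]{AD}. By (T1) it is elementary.
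\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix an embedding $\T\to M$ as in (T2). It sends each solution in $\T$ to a solution on a half-line, and preserves being positive, bounded, or infinitesimal.

Conversely, let $y$ be a solution on a half-line. Theorem~\ref{thm:ode} gives a solution $z\in M$, which we can take to be positive if $y$ is. The germ $z$ has a limit in $\R\cup\{\pm\infty\}$ and agrees with $y$ at arbitrarily large arguments. So $z$ is bounded if $y$ is, and $z\to0$ if $y\to0$. Since the embedding is elementary, $\T$ has a solution of the same kind.

The elements of $\T$ with derivative $1$ are the $x+\lambda$ with $\lambda\in\R$, and these are all conjugate under automorphisms of $\T$ over $\R$. So for $F\in\Q(x)[Y,Z]$ each of the four problems is expressed by a sentence without parameters, which can be decided by (T1).
\end{proof}

\subsection*{Elliptic inequalities}
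Let $n\ge2$ and $k\ge1$, and let $\operatorname{Sym}_n$ be the space of real symmetric $n\times n$ matrices. For $i=1,\dots,k$, let
$$G_i\colon\R^n\times\R^k\times\R^n\times\operatorname{Sym}_n\to\R$$
be a semialgebraic function such that:
\begin{itemize}
\item $G_i(Q\xi,u,Qp,QXQ^{\mathrm t})=G_i(\xi,u,p,X)$ for all orthogonal matrices $Q$;
\item $G_i(\xi,u,p,X)$ does not increase when a positive semidefinite matrix is added to $X$, nor when some $u_j$ with $j\ne i$ is increased.
\end{itemize}
No continuity is assumed. We consider the system
\begin{equation}\label{eq:pde}
u_i>0,\qquad G_i(\xi,u,\nabla u_i,\nabla^2u_i)\ge0\qquad(i=1,\dots,k)
\end{equation}
for $u=(u_1,\dots,u_k)$. For radial functions $u_i(\xi)=c_i(|\xi|)$, rotation invariance turns it into
\begin{equation}\label{eq:radial}
c_i>0,\qquad g_i(x,c_1,\dots,c_k,c_i',c_i'')\ge0\qquad(i=1,\dots,k),
\end{equation}
with real semialgebraic $g_i$. So \eqref{eq:radial} makes sense in the real closed field $\T$.

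\begin{theorem}\label{thm:pde}
The following are equivalent:
\begin{enumerate}
\item[(i)] the system \eqref{eq:pde} has a $\Cc^2$-solution outside some ball;
\item[(ii)] the system \eqref{eq:radial} has a solution in $\T$;
\item[(iii)] the system \eqref{eq:radial} has a solution in an analytic Hardy field.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (ii)$\Rightarrow$(iii) follows from (T2), and (iii)$\Rightarrow$(i) is clear. Let $u$ be a solution as in (i), and put $Y_i(r):=\min_{|\xi|=r}u_i(\xi)$, a continuous germ. Applying Theorem~\ref{thmD} $k$ times, we obtain $c_1,\dots,c_k$ in a maximal Hardy field $M$ such that each $c_i$ touches $Y_i$ from below.

Fix $i$ and a large $r$ with $c_i(r)=Y_i(r)$, and take $\xi$ with $|\xi|=r$ and $u_i(\xi)=Y_i(r)$. Put $v_j:=c_j(|\cdot|)$ for $j=1,\dots,k$. Then $u_i-v_i$ has a local minimum with value $0$ at $\xi$. So at $\xi$ we have
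$$v_i=u_i>0,\qquad \nabla v_i=\nabla u_i,\qquad \nabla^2v_i\le\nabla^2u_i,\qquad v_j\le u_j\ \text{ for all }j.$$
Hence $G_i(\xi,v,\nabla v_i,\nabla^2v_i)\ge G_i(\xi,u,\nabla u_i,\nabla^2u_i)\ge0$. Thus the $i$th condition in \eqref{eq:radial} holds at arbitrarily large $r$. It is a semialgebraic condition on elements of $M$, so it holds eventually. Now (T2) gives (ii).
\end{proof}

\noindent
Theorem~\ref{thmC} is the case $k=1$ with $G_1=-\operatorname{tr}X-F\big(|\xi|,u,|p|\big)$. Theorem~\ref{thm:pde} also covers Pucci's extremal operators and systems of Lane--Emden type with rational exponents. In view of (T1) it has the following consequence.

\begin{cor}
If the $G_i$ are semialgebraic over $\Q$, then it is decidable whether \eqref{eq:pde} has a solution outside some ball. If the $G_i$ depend semialgebraically on parameters $\lambda\in\R^m$, then the set of $\lambda$ for which there is such a solution is semialgebraic.
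\end{cor}

\subsection*{Elliptic equations}
For a single equation we get the analogue of Theorem~\ref{thm:ode}.

\begin{cor}
Let $M$ be a closed Hardy field, $F\in M[Y,Z]$, and $n\ge2$. Let $u$ be a $\Cc^2$-solution of $\Delta u=F\big(|\xi|;u,|\nabla u|^2\big)$ outside some ball in $\R^n$. Then there is a $z\in M$ such that $z(|\xi|)$ solves the same equation for large $|\xi|$ and agrees with $u$ on an unbounded set.
\end{cor}
\begin{proof}
Put $P(Y):=Y''+(n-1)Y'/x-F\big(Y,(Y')^2\big)$, and take a short closed $H\subseteq M$ containing its coefficients. Choose $c_+$, $c_-$ in a common Hardy field extension of $H$ such that $c_+$ touches $\max_{|\xi|=r}u$ from above and $c_-$ touches $\min_{|\xi|=r}u$ from below. Comparing derivatives at the points of contact gives $P(c_-)\le0\le P(c_+)$. As in the proof of Theorem~\ref{thm:ode} we obtain $z\in H$ with $c_-\le z\le c_+$ and $P(z)=0$. Outside any large ball, $u-z(|\cdot|)$ takes a value $\ge0$ and a value $\le0$. The complement of a ball is connected, so $u-z(|\cdot|)$ has a zero there.
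\end{proof}

\section{Limitations and Questions}\label{sec:limits}

\noindent
Consider the differential polynomial
$$Q(Y)\ :=\ \big(Y^2+(Y')^2-1\big)^2+(Y+Y'')^2 .$$
The function $\sin x$ solves both $Q(y)=0$ and $y'''+y'=Q(y)$. Neither equation has a solution in a Hardy field. To see this, let $y$ lie in a Hardy field. If $y\to a\in\R$, then $y',y'',y'''\to0$, while $Q(y)\to(a^2-1)^2+a^2>0$. If $y\succ1$, then $y'\prec y^2$, $y''\prec y^3$, and $y'''\prec y^4$, while $Q(y)\succeq y^4$. So Theorems~\ref{thmA} and~\ref{thmB} extend neither to explicit equations of order three nor to all implicit equations of order two.

In order two our results locate the oscillating solutions, but do not describe their amplitude or phase, as \cite{ADHlin} does in the linear case. We have not been able to answer the following questions.

\begin{enumerate}
\item Let $y$ and $z$ be as in Theorem~\ref{thmA}, with $y\notin M$. Is there a germ in a Hardy field that is asymptotic to $|y-z|$ along the sequence of all local maxima of $y-z$?
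\item Let $X$ be a polynomial vector field on the plane with coefficients in a closed Hardy field $M$. If $u'=X(u)$ has a solution in $(\Cc^1)^2$, does it have one in $M^2$?
\end{enumerate}

\end{document}
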